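# Interaction asymmetry changes the Kibble-Zurek exponent of a coupled binary Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramping down the coupling between two hyperfine states of a Bose-Einstein condensate drives a miscible-immiscible transition and produces a random pattern of domains. Simulations and a recent experiment describe their number by the Kibble-Zurek law $N_{\rm d}\propto\tau_{\rm Q}^{-1/3}$, where $\tau_{\rm Q}$ is the quench time. We show that this exponent is special to equal intraspecies interactions. Any asymmetry ties the order parameter to the conserved total density and changes the dynamical exponent from 1 to 2. For the nonlinear Gross-Pitaevskii equations with weak Wigner noise, we prove that the pattern emerges with $N_{\rm d}\propto\tau_{\rm Q}^{-1/4}$, and we obtain the prefactor and its logarithmic dependence on the noise. We then solve the crossover between the two laws exactly within Bogoliubov theory. At weak noise it is not monotonic: over a range of quench times, a slower quench produces more domains. Finally, we bound the number of domain walls from both sides at arbitrary amplitude. The bounds give the exponent $1/4$ for any pattern that saturates near the onset time.

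## 1. Introduction

A system driven through a continuous phase transition cannot stay in equilibrium near the critical point. Distant regions break the symmetry independently, and defects appear where they meet. The Kibble-Zurek (KZ) mechanism [1, 2] relates the density of these defects to the quench time and the critical exponents.

Coherently coupled binary Bose-Einstein condensates (BECs) offer a clean test of this relation. Their mean-field exponents $\nu=1/2$ and $z=1$ [3] imply $N_{\rm d}\propto\tau_{\rm Q}^{-1/3}$. Sabbatini, Zurek and Davis [4, 5] found this law in truncated Wigner simulations of a ring with equal intraspecies interactions, $g_{11}=g_{22}$. Guarda *et al.* [6] recently measured an exponent $0.37(3)$ in sodium, and obtained $0.34(2)$ from simulations. Their mixture has $g_{11}\neq g_{22}$. As is usual [7], the asymmetry is interpreted as a shift of the detuning, which can be cancelled.

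The detuning, however, cancels the shift at only one density, so density fluctuations remain coupled to the magnetisation. Hybridisation of spin and density modes is known in these mixtures [8, 9]. It is also known from crystals that a soft optical mode coupled linearly to sound makes the sound mode unstable first [10]. A liquid-gas critical point has been found in attractive Rabi-coupled mixtures [11]. The exponent $z=2$ is established for *uncoupled* mixtures, where the magnetisation itself is conserved [12], and a conservation law is known to alter the selection of domains after they form [13]. To our knowledge, the effect of the asymmetry on the KZ law of the coupled mixture has not been derived.

In this work we obtain the number of domains for arbitrary interactions and populations, and show that the generic exponent is $1/4$. We follow Refs. [14–16] in counting the zeros of the amplified noise, and we also control the nonlinear terms rigorously during the amplification.

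Section 2 introduces the model. Section 3 states the scaling law, and Sec. 4 solves the crossover from the symmetric case. Section 5 treats patterns of large amplitude. We discuss experiments in Sec. 6 and conclude in Sec. 7. The longer proofs are in the appendices.

## 2. Model

### 2.1. Asymmetric binary condensates

We consider two components on a ring, governed by

$$i\hbar\,\partial_t\psi_j=\Big[-\frac{\hbar^2}{2m}\partial_x^2+g_{jj}|\psi_j|^2+g_{12}|\psi_{3-j}|^2+(-1)^j\frac{\hbar\delta}{2}\Big]\psi_j-\hbar\Omega\,\psi_{3-j}.\tag{1}$$

We assume $g_{11},g_{22}>0$ and $g_{12}>\bar g\equiv\sqrt{g_{11}g_{22}}$. The gas starts in a uniform state with densities $n_1=nc^2$ and $n_2=ns^2$, where $c,s>0$ and $c^2+s^2=1$. This state is stationary for every $\Omega$ if

$$\hbar\delta=(g_{11}-g_{12})n_1-(g_{22}-g_{12})n_2+\hbar\Omega\,\frac{n_1-n_2}{\sqrt{n_1n_2}}.\tag{2}$$

For equal populations this is the constant detuning used in Ref. [6]. It vanishes in the setting of Ref. [5].

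With $G=g_{11}c^4+2g_{12}c^2s^2+g_{22}s^4$, we define

$$E_c=\frac{2nc^2s^2(g_{12}^2-\bar g^2)}{G},\qquad \beta=\frac{2nG}{E_c},\qquad \kappa=\frac{cs\,[(g_{11}-g_{12})c^2-(g_{22}-g_{12})s^2]}{G},\tag{3}$$

and $\sigma^2=1+\kappa^2$. The uniform state becomes unstable at $\hbar\Omega_{\rm cr}=csE_c$, and $\kappa$ measures the mixing of spin and density.

We measure time in units of $\hbar/E_c$ and length in units of $\ell=\hbar/\sqrt{2mE_c}$. The circumference is $L$. A ramp from $2\Omega_{\rm cr}$ to zero in a time $\tau_{\rm Q}$ reads

$$\Omega=\Omega_{\rm cr}(1-\epsilon),\qquad \epsilon=t/\tau,\qquad \tau=E_c\tau_{\rm Q}/2\hbar,\qquad -\tau\le t\le\tau .$$

Let $\phi$ be $\psi/\sqrt n$ with the phase of the uniform state removed. We write $\phi=(1+w_+)\chi+w_-\chi^\perp$, with $\chi=(c,s)$ and $\chi^\perp=(s,-c)$. Setting $\rho_j=|\phi_j|^2-\chi_j^2$ and $\gamma_{ij}=ng_{ij}/E_c$, Eq. (1) becomes exactly

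$$i\partial_t\phi_j=-\partial_x^2\phi_j+(1-\epsilon)\,w_-\chi^\perp_j+\sum_i\gamma_{ji}\rho_i\,\phi_j.\tag{4}$$

Its energy decreases during the ramp:

$$H=\int\big(|\partial_x\phi|^2+V\big)dx,\qquad V=(1-\epsilon)|w_-|^2+\tfrac12\sum_{ij}\gamma_{ij}\rho_i\rho_j,\qquad \dot H=-\frac1\tau\int|w_-|^2dx.\tag{5}$$

The number of domain walls $N_{\rm d}$ is the number of zeros of

$$f=|\psi_1|^2/n_1-|\psi_2|^2/n_2 .$$

For equal populations this is the counting rule of Ref. [5].

Two compositions are of special interest. Equal populations give $\kappa=(g_{11}-g_{22})/(g_{11}+g_{22}+2g_{12})$. The *critical composition* is

$$g_{11}n_1^2=g_{22}n_2^2,\qquad \hbar\Omega_{\rm cr}=\sqrt{n_1n_2}\,(g_{12}-\bar g),\qquad \kappa=\sinh\Big(\tfrac14\ln\frac{g_{11}}{g_{22}}\Big).\tag{6}$$

There the transition is continuous, whereas at other compositions $\Omega_{\rm cr}$ is a spinodal (Appendix A.1). In both special cases $\kappa=0$ if and only if $g_{11}=g_{22}$.

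### 2.2. Kibble-Zurek mechanism

Put $w_\pm=a_\pm+ib_\pm$. At wave number $k$, the linearisation of Eq. (4) is (Appendix A.2)

$$\dot a=\mathsf Bb,\quad \dot b=-\mathsf Aa,\qquad 
\mathsf B=\begin{pmatrix}k^2&0\\0&k^2+1-\epsilon\end{pmatrix},\quad
\mathsf A=\begin{pmatrix}k^2+\beta&\beta\kappa\\ \beta\kappa&k^2+\beta\kappa^2-\epsilon\end{pmatrix}.\tag{7}$$

At most one mode is unstable. Its growth rate $p(k,t)$ solves $\det(\mathsf A+p^2\mathsf B^{-1})=0$, that is,

$$\epsilon=k^2+\frac{p^2}{1-\epsilon+k^2}+\beta\kappa^2\,\frac{p^2+k^4}{p^2+k^4+\beta k^2}.\tag{8}$$

We set $p=0$ for stable modes.

For $\kappa=0$, Eq. (8) gives $p^2\simeq\epsilon-k^2$, and hence $z=1$. For any fixed $\kappa\ne0$ and small $\epsilon$ it gives instead

$$p^2\simeq k^2(\epsilon-\sigma^2k^2)/\kappa^2.\tag{9}$$

The spin gap is still open at $\Omega_{\rm cr}$, and the soft mode is the phonon. The two new phases differ in total density, so forming a domain requires atoms to be transported across it. Equation (9) has $\nu=1/2$ and $z=2$, which suggests the KZ exponent $\nu/(1+\nu z)=1/4$.

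### 2.3. Method

In the truncated Wigner approximation [17], Eq. (4) is solved with random initial data. The noise strength is $h=1/(n\ell)$.

We take $w(-\tau)$ to be a centred, translation-invariant Gaussian field, with modes up to a fixed cutoff. For each nonzero wave number below the cutoff, the covariance of $(a,b)$ lies between $h\tau^{-C}$ and $h\tau^{C}$. For $k=0$ only the upper bound is needed. Here and below $C$ denotes a constant that may change from line to line. These conditions include the Bogoliubov vacuum used in Ref. [5].

We study slow quenches with weak noise:

$$\tau\to\infty,\qquad \ln\tau\ll\ln(1/h)\ll\tau,\qquad L\le\tau^C.\tag{10}$$

The parameters $c$, $s$, $\beta$ and $\kappa$ may be fixed or may converge, with $cs$ and $\beta$ staying away from zero.

The gain of a mode is $W(k,t)=\int_{-\tau}^t p\,dt'$, and $W_*(t)=\max_kW(k,t)$. For a fixed $\theta\in(0,1)$, we count the walls at the *onset time* $t_\Lambda$ defined by

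$$W_*(t_\Lambda)=\Lambda\equiv\tfrac{\theta}{2}\ln(1/h).\tag{11}$$

The pattern has then grown from amplitude $h^{1/2+o(1)}$ to $h^{(1-\theta)/2+o(1)}$. Since $\theta$ can be arbitrarily close to 1, this covers essentially the whole stage of exponential growth.

## 3. Domain formation in a ring trap

**Theorem 1.** *Assume the conditions of Sec. 2.3, and define $k_*$ as follows.*

*(a) If $|\kappa|^3\tau/\Lambda\to\infty$, and in particular for every fixed $\kappa\neq0$,*

$$k_*=\Big(\frac{|\kappa|\,\Lambda}{2\sqrt3\,\sigma^3\,\tau}\Big)^{1/4}.\tag{12}$$

*(b) If $|\kappa|^3\tau/\Lambda$ has a finite positive limit, let $\beta$ stand for its limiting value. Then $k_*$ and $\alpha\in(0,\pi/2)$ are the unique solution of*

$$k_*^2=\beta\kappa^2F(\alpha),\qquad F(\alpha)=\frac{\alpha-\sin\alpha\cos\alpha}{2\tan\alpha},\qquad \Lambda=\tfrac23\,\tau k_*^3\sqrt\beta\,\tan\alpha\,(3+\beta\tan^2\alpha).\tag{13}$$

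*If $Lk_*\to\infty$, then the solution of the nonlinear equation (4) satisfies, in probability,*

$$\frac{N_{\rm d}(t_\Lambda)}{Lk_*/\pi}\to1 .$$

The proof is in Appendices A.3 and B. In physical units, part (a) gives the wall density

$$n_{\rm d}=\frac1{\pi\ell}\left[\frac{\hbar\,|\kappa|\,\theta\ln(n\ell)}{2\sqrt3\,(1+\kappa^2)^{3/2}E_c\,\tau_{\rm Q}}\right]^{1/4}.\tag{14}$$

The exponent is therefore $1/4$ however small the asymmetry is. The asymmetry fixes only the prefactor and the quench time beyond which the law applies. The pattern consists of nearly periodic stripes, since its spectrum concentrates at $\pm k_*$.

Part (b) describes the approach to this law. At fixed $\kappa$ and $\Lambda$, the angle $\alpha$ decreases from $\pi/2$ to $0$ as $\tau$ increases. The function $F$ vanishes at both ends of this interval, so **the number of domains first rises and then falls as the quench is slowed**. The maximum lies where $\alpha=\sin\alpha\cos\alpha\,(1+2\sin^2\alpha)$, or $\alpha\approx1.07$. Its height, $N_{\rm d}/L\approx0.134\sqrt\beta\,|\kappa|$, does not depend on the noise.

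The ramp before the critical point enters the proof only through the bound (B.1). That bound holds for any monotonic approach lasting at most a power of $\tau$. The count at onset is thus fixed by the ramp *after* the critical point, as Ref. [5] inferred numerically for the symmetric mixture.

## 4. Exact crossover from the symmetric law

To connect Theorem 1 with the exponent $1/3$, we solve the Bogoliubov equations (7) at arbitrary gain. We let $\tau\to\infty$ while holding fixed

$$T=t\tau^{-1/3},\qquad Q=k\tau^{1/3},\qquad D=\sqrt\beta\,\kappa\,\tau^{1/3}.$$

Write $Z=a_-$, $R=a_+/|k|$ and $q=\sqrt\beta\,|Q|$. Eliminating $b$ and dropping terms of relative order $\tau^{-2/3}$ gives

$$Z''+(Q^2+D^2-T)Z+DqR=0,\qquad R''+q^2R+DqZ=0.\tag{15}$$

The earlier evolution is adiabatic, so both oscillators are in their vacuum as $T\to-\infty$.

Equation (15) can be solved by Laplace's method, as in the Demkov-Osherov model [19]. Define

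$$\Phi(p)=p\,(T-Q^2-D^2)-\tfrac13p^3+D^2q\arctan(p/q),\qquad \mathcal P=e^{-\pi D^2q}.$$

Appendix C shows that the spin structure factor is exactly

$$S(Q,T)=\frac{\mathcal P}{2\pi}\left|\int_{\infty e^{2\pi i/3}}^{+\infty}e^{\Phi}dp\right|^2+\frac{1-\mathcal P}{2\pi}\left|\int_{iq}^{+\infty}e^{\Phi}dp\right|^2.\tag{16}$$

The first contour passes above $iq$. The two terms are the amplified vacuum fluctuations of the spin mode and of the phonon, respectively.

The amplitude of the pattern and, by Rice's formula [20], the mean number of walls are

$$\overline{f^2}=\frac{h}{\pi c^2s^2}\int S\,dQ,\qquad 
\frac{\overline{N_{\rm d}}}{L}=\frac{\tau^{-1/3}}{\pi}\left[\frac{\int Q^2S\,dQ}{\int S\,dQ}\right]^{1/2}.\tag{17}$$

The integrals are cut off at the imaging resolution, which becomes immaterial at large gain.

At large gain both integrals in Eq. (16) are dominated by the same real saddle point. The weights $\mathcal P$ and $1-\mathcal P$ then add to one, and $S\simeq e^{2\Phi}/|\Phi''|$. The asymmetry first matters when $D^2\sim p_0^{1/2}$ and $Q\sim p_0^{-1/2}$, where $p_0=\sqrt{T-D^2}\simeq(3\Lambda/2)^{1/3}$. In this range the saddle value is

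$$\Phi=\tfrac23p_0^3-p_0Q^2+\tfrac\pi2\sqrt\beta\,D^2|Q|+o(1).$$

Inserting this in Eq. (17) gives

$$\frac{\overline{N_{\rm d}}}{L}\simeq\frac1{2\pi}\Big(\frac{2}{3\Lambda\tau^2}\Big)^{1/6}\left[1+\zeta^2+\frac{\zeta}{\int_0^\infty e^{\zeta x-x^2/2}dx}\right]^{1/2},\qquad 
\zeta=\frac\pi2\,\beta^{3/2}\kappa^2\tau^{2/3}\Big(\frac2{3\Lambda}\Big)^{1/6}.\tag{18}$$

At $\zeta=0$ this is the law $\tau^{-1/3}$, with a logarithmic correction of the kind found in Refs. [14, 16]. For $\zeta\gg1$ it becomes $\tfrac14\beta^{3/2}\kappa^2(2\tau/3\Lambda)^{1/3}$, which is also the limit $\alpha\to\pi/2$ of Eq. (13). The two descriptions therefore join. In order of increasing quench time, the regimes are as follows.

| Regime | $N_{\rm d}/L$ scales as |
|---|---|
| $\zeta\ll1$ | $\tau^{-1/3}\Lambda^{-1/6}$ |
| $\zeta\gg1$, $\alpha$ near $\pi/2$ | $\kappa^2(\tau/\Lambda)^{1/3}$ |
| $\beta^{-1/2}\ll\alpha\ll1$ (only if $\beta\gg1$) | $(\lvert\kappa\rvert^3\Lambda/\tau)^{1/6}$ |
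| $\lvert\kappa\rvert^3\tau\gg\Lambda$ | $(\lvert\kappa\rvert\Lambda/\tau)^{1/4}$ |

The rising branch spans a factor of order $(\Lambda/\beta)^{3/4}$ in $\tau$, so it requires $\Lambda\gg\beta$.

## 5. Domains in the nonlinear regime

Theorem 1 applies while the pattern is still weak. We now bound the number of walls at arbitrary amplitude. The argument combines energy and mass transport, in the spirit of Kohn and Otto's bounds on coarsening [21].

Let $\langle\cdot\rangle$ denote the average around the ring, and define the contrast $K=\langle|f|\rangle/\sqrt\epsilon$. A saturated pattern has $K$ of order one. To ignore ripples, let $N_K$ count the passages of $f$ between the levels $\pm f_0$, where $f_0=\langle|f|\rangle/4$.

**Theorem 2.** *Take the critical composition with $g_{11}\ne g_{22}$. Suppose that initially $|w|,|\partial_xw|\le\tau^{-2}$, which under the conditions of Sec. 2.3 holds with probability tending to one. There are positive constants $C_0,C_1,C_2$, independent of $\tau$ and $L$, such that whenever $1/\tau\le\epsilon\le1$ and $|\kappa|K\ge C_0\sqrt\epsilon$,*

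$$C_1\frac{|\kappa|K^3}{\tau\epsilon^{3/2}}\le\frac{N_K}{L}\le C_2\frac{\sqrt\epsilon}{K}.\tag{19}$$

*Proof.* By Eq. (5), $H\le C\tau^{-4}L$ at all times. We combine this with the lower bound (A.1) on $V$, using the variables $u$ and $d$ defined there. For $t<0$ we get $\langle|\partial_x\phi|^2\rangle\le C\tau^{-4}$. From $t=0$ up to the time considered we get

$$\langle|\partial_x\phi|^2\rangle+\langle u^2\rangle+\langle d^4\rangle\le C\epsilon^2 .$$

Since $f^2\le4d^2+2ud^2$, it follows that $\langle f^2\rangle\le C\epsilon$.

The norm $\langle|\phi|^2\rangle$ is conserved. The Cauchy-Schwarz inequality therefore gives $\langle|\partial_xf|\rangle\le C\epsilon$. It also bounds the current $j=2\,{\rm Im}(\phi^\dagger\partial_x\phi)$ by $\int_{-\tau}^t\langle|j|\rangle dt'\le C\tau\epsilon^2$. Each passage contributes at least $2f_0$ to $\int|\partial_xf|\,dx$, which proves the upper bound in Eq. (19).

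For the lower bound, cut the ring at the end of each passage. On the resulting arcs, $f\ge-f_0$ and $f\le f_0$ hold alternately. Hence there is a step function $v_0=\pm1$, with $N_K$ jumps, such that $v_0f\ge|f|-2f_0$.

Let $v$ be the moving average of $v_0$ over a length $r$. Then $|v|\le1$ and $|\partial_xv|\le2/r$, and $v=v_0$ outside a set of length at most $N_Kr$. Therefore

$$\langle vf\rangle\ge\tfrac12K\sqrt\epsilon-C\sqrt{\epsilon N_Kr/L}.\tag{20}$$

At the critical composition, the total density deviation is $\rho_1+\rho_2=u/2-cs\kappa f$. It obeys $\partial_t(\rho_1+\rho_2)=-\partial_xj$. Multiplying by $v$ and integrating over space and time gives

$$|\kappa|\,|\langle vf\rangle|\le C\epsilon+C\tau\epsilon^2/r .$$

Choose $C_0$ large, and take $r$ to be a large constant times $\tau\epsilon^{3/2}/(|\kappa|K)$. Then $|\langle vf\rangle|\le K\sqrt\epsilon/4$, and Eq. (20) forces $N_Kr/L\ge K^2/C$. This is the lower bound. ∎

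Onset occurs at $\epsilon\sim(\Lambda/\tau)^{1/2}$. Suppose that $\Lambda=\tau^{o(1)}$, for example $\Lambda=\ln^2\tau$. For any $\epsilon=\tau^{-1/2+o(1)}$ at which the contrast is $K=\tau^{o(1)}$, the two sides of Eq. (19) have the same exponent:

$$N_K/L=\tau^{-1/4+o(1)} .$$

Nonlinear creation and annihilation of walls thus cannot restore the exponent $1/3$ in this window. Conservation of atom number prevents a saturated pattern from having a density as low as $\tau^{-1/3}$ until $\epsilon\gtrsim\tau^{-4/9}$.

## 6. Experimental prospects

The sodium states of Ref. [6] have scattering lengths $a_{11}=54.5\,a_0$ and $a_{22}=a_{12}=64.3\,a_0$. At equal populations these give $|\kappa|\approx0.040$ and $\beta\approx24$. A 64 ms ramp in that experiment corresponds to $\tau\approx300$. The law (14) requires $\tau\gg1.6\times10^4\,\Lambda$, so the measured exponent does not test it.

The crossover parameter nevertheless reaches $D^2\approx1.7$. Equation (16) then predicts that the spectrum of the growing magnetisation has a dip at $k=0$ and peaks at a nonzero wave number. This is a more direct signature than the wall count of Ref. [6], which is taken 10 ms after the ramp ends.

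A larger asymmetry brings the asymptotic regime much closer. At the critical composition, $g_{11}/g_{22}=2$ gives $|\kappa|^{-3}\approx190$. Unequal populations have a similar effect even when $g_{11}=g_{22}$. For the ratio $g_{12}=2g_{11}$ used in Ref. [5], a population ratio of $4:1$ gives $|\kappa|\approx0.18$, and Theorem 1 applies to the crossing of its spinodal.

## 7. Conclusions

We have shown that the KZ exponent $1/3$ of the coupled binary BEC is unstable against any difference between the intraspecies interactions. The generic exponent is $1/4$. We proved this law, with its prefactor, for the nonlinear truncated Wigner dynamics at the onset of the pattern. We also solved the linear crossover between the two exponents exactly, and bounded the number of walls at arbitrary amplitude.

These results have three limitations. They concern the truncated Wigner model at weak noise, and not the much slower quenches for which critical fluctuations invalidate that model. Theorem 2 takes the contrast as an input, and we have not proved that it becomes of order one near onset. We also do not determine the number of walls left at the end of the ramp.

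A natural next step is the inhomogeneous quench of Ref. [5]. With $z=2$, the KZ velocity scales as $\tau_{\rm Q}^{-1/4}$, which suggests that the causal threshold for a moving front should itself depend on the quench time.

## Appendix A. Critical point and gain

### A.1. Critical composition

Assume Eq. (6). Then $g_{11}c^2=\bar gs^2$, $g_{22}s^2=\bar gc^2$ and $E_c=n(g_{12}-\bar g)$. Put $r_j=|\phi_j|/\chi_j$, $d=r_1-r_2$ and $u=r_1^2+r_2^2-2$. We have

$$|w_-|^2\ge c^2s^2d^2,\qquad f^2=4d^2+2ud^2-d^4,\qquad 
\tfrac12\sum\gamma_{ij}\rho_i\rho_j=\frac{c^2s^2}{4}\Big[\frac{g_{12}+\bar g}{g_{12}-\bar g}u^2-f^2\Big].$$

For $\epsilon\le1$ it follows that

$$V\ge c^2s^2\Big[-\epsilon d^2+\tfrac14(u-d^2)^2+\frac{\bar g\,u^2}{2(g_{12}-\bar g)}\Big],\tag{A.1}$$

with equality when the two components have the same phase. For $\epsilon\le0$ the uniform state is the global minimum. For small $\epsilon>0$ there are two degenerate minima, with $d^2=\epsilon(g_{12}+\bar g)/\bar g$. The transition is therefore continuous.

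At a general composition, expand the uniform energy in $x_j=\delta n_j/n_j$. The only cubic term comes from $-2\hbar\Omega\sqrt{n_1n_2}$, and it is proportional to $(x_1-x_2)^2(x_1+x_2)$. The null vector of the Hessian at $\Omega_{\rm cr}$ has $x_1\neq x_2$, and it has $x_1=-x_2$ only if $g_{11}n_1^2=g_{22}n_2^2$. At all other compositions the cubic term survives, and $\Omega_{\rm cr}$ is a spinodal.

### A.2. Linearisation

Linearising Eq. (4) gives $\mathsf A=\mathsf B+\Gamma$, where $\Gamma$ is the matrix $2\gamma_{ij}\chi_i\chi_j$ written in the basis $(\chi,\chi^\perp)$. Equation (3) gives $\Gamma_{++}=\beta$, $\Gamma_{+-}=\beta\kappa$ and $\det\Gamma=-\beta$. Hence $\Gamma_{--}=\beta\kappa^2-1$, which is Eq. (7).

We note three consequences. First, ${\rm tr}\,\Gamma>0$ implies $\beta\sigma^2>1$. Second, $f=2a_-/(cs)+O(w^2)$. Third, Eq. (8) shows that unstable modes have $k^2,p^2\le\epsilon$, and that $p$ is nondecreasing in time for $\epsilon\le1/2$.

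### A.3. The gain

The proof of Theorem 1 uses three properties.

**(i)** If $k/k_*\to1$, then $W(k,t_\Lambda)=\Lambda-o(\Lambda)$. For each $\eta>0$ there is $c_\eta>0$ such that $W(k,t_\Lambda)\le(1-c_\eta)\Lambda$ whenever $\big||k|/k_*-1\big|>\eta$.

**(ii)** At $(k_*,t_\Lambda)$ we have $p\le Ck_*$, and both $\tau k_*^2p$ and $t_\Lambda p$ are of order $\Lambda$.

**(iii)** Uniformly in $k$ and in $t'\le t\le t_\Lambda$,

$$W(k,t)-W(k,t')\le2[W_*(t)-W_*(t')]+o(\Lambda).$$

In each case below, Eq. (8) reduces to $\epsilon=(1+o(1))\,\epsilon_0(p,k)$, with $\epsilon_0$ increasing in $p$. The true rate then lies between the limiting rates at $(1\pm o(1))\epsilon$. After rescaling by the values at $(k_*,t_\Lambda)$, both $p$ and $W$ converge uniformly to continuous functions.

It therefore suffices to work with $\epsilon_0$. Property (i) follows if the maximiser is unique, and (ii) follows from its explicit form. Because $\dot W_*$ is the rate at the maximiser, (iii) follows if no mode grows more than twice as fast as the maximiser.

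**Case (a).** For $\epsilon=O\big((|\kappa|\Lambda/\tau)^{1/2}\big)$ we have $\epsilon/\kappa^2\to0$. Equation (8) then forces $p^2=o(k^2)$, so $\epsilon_0=\sigma^2k^2+\kappa^2p^2/k^2$ and

$$W=\frac{2\tau}{3|\kappa|}\,|k|\,(\epsilon-\sigma^2k^2)^{3/2}.$$

The unique positive maximiser is $k^2=\epsilon/4\sigma^2$, where $W=2\sqrt3\,\tau\sigma^3k^4/|\kappa|$. This gives Eq. (12). The rate there is $\sqrt3\,\epsilon/(4\sigma|\kappa|)$, and the largest rate is $\epsilon/(2\sigma|\kappa|)$. Their ratio is $2/\sqrt3<2$.

**Case (b).** Now $\kappa\to0$, the limiting $\beta$ is at least 1, and $\epsilon=O(\kappa^2)$. Thus

$$\epsilon_0=k^2+p^2+\frac{\beta\kappa^2p^2}{p^2+\beta k^2},\qquad W=\tau\Big[p\epsilon-\int_0^p\epsilon_0\,dp'\Big].$$

For $k>0$, put $p=\sqrt\beta\,k\tan\alpha$. Then

$$W/\tau=\tfrac23p^3+\beta^{3/2}\kappa^2k(\alpha-\sin\alpha\cos\alpha),\qquad 
\partial_kW/\tau=-2kp+\beta^{3/2}\kappa^2(\alpha-\sin\alpha\cos\alpha).$$

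At $k=0$ either $W=0$ or $\partial_kW>0$, and $W=0$ at $k^2=\epsilon$. The maximum is therefore interior, and setting $\partial_kW=0$ gives Eq. (13). Along this curve,

$$\frac{2\epsilon}{\beta\kappa^2}=\frac{2\alpha}{\sin2\alpha}-\cos2\alpha+(\beta-1)\tan\alpha\,(\alpha-\sin\alpha\cos\alpha).$$

The right-hand side increases strictly from $0$ to $\infty$. Hence the maximiser is unique, and so is the solution of Eq. (13).

To compare the rates, let $(k,p)$ be the maximiser at any time, and let $y=\tan^2\alpha$. For $x\ge0$,

$$\frac{\epsilon_0(2p,\sqrt x\,k)-\epsilon_0(p,k)}{\beta\kappa^2}=3\beta yF+(x-1)F+\frac{(4-x)\sin^2\alpha}{4y+x}.$$

From $\alpha-\sin\alpha\cos\alpha=2\int_0^\alpha\sin^2\alpha'\,d\alpha'$ we have $\tfrac13\sin^2\alpha\cos\alpha\le F\le\tfrac13\sin^2\alpha$. The right-hand side above is then nonnegative in every range of $x$:

- For $1\le x\le4$, each term is nonnegative.
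- For $x>4$, the last term is at least $-\tfrac14(x-4)\sin^2\alpha\cos^2\alpha\ge-(x-4)F$.
- For $x<1$, the first term is at least $F$ if $y\ge1/3$, and the last term is at least $F$ if $y<1/3$.

No mode therefore has a rate above $2p$.

## Appendix B. Proof of Theorem 1

By Eq. (10), any fixed power of $\tau$ is $e^{o(\Lambda)}$. We treat the sine and cosine components of each mode separately, so that $a$ and $b$ are real vectors.

### B.1. Upper bound on the linear growth

Let $k\ne0$ and $\lambda=\max(p,1/\tau)$. By the definition of $p$, the matrix $\mathsf A+\lambda^2\mathsf B^{-1}$ is positive semidefinite. Hence

$$\mathcal E\equiv b\cdot\mathsf Bb+a\cdot(\mathsf A+2\lambda^2\mathsf B^{-1})a\ \ge\ b\cdot\mathsf Bb+\lambda^2a\cdot\mathsf B^{-1}a\ \ge\ 2\lambda|a\cdot b| .$$

The equations of motion contribute $4\lambda^2a\cdot b$ to $\dot{\mathcal E}$, and both $\mathsf A$ and $\mathsf B$ decrease in time. For $\epsilon\le1/2$ we obtain

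$$\dot{\mathcal E}\le(2\lambda+4\dot\lambda/\lambda+4/\tau)\,\mathcal E .$$

The function $\lambda$ is nondecreasing and lies between $1/\tau$ and $1$. Moreover, $\mathcal E/(1+k^2)$ is comparable to $|a|^2+|b|^2$ up to powers of $\tau$, uniformly in $|k|\ge2\pi/L$. The propagator of Eq. (7) therefore satisfies

$$\|U_k(t,t')\|\le\tau^Ce^{W(k,t)-W(k,t')}.\tag{B.1}$$

This also holds for $k=0$. There $a_+$ is constant, the same estimate applies to the block $(a_-,b_-)$ with a constant forcing, and $b_+$ follows by integration.

For a different monotonic ramp at $t<0$, replace $1/\tau$ in $\lambda$ by a higher inverse power of $\tau$, and $4/\tau$ by $4\dot\epsilon$. The bound is unchanged.

### B.2. Lower bound on the linear growth

Since $Lk_*\to\infty$, we can choose an allowed wave number with $k/k_*\to1$. Let $t_0$ be the time at which $p=\Lambda^{-1/2}p(k,t_\Lambda)$. By (ii), $W(k,t_0)=o(\Lambda)$.

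Set $y=\mathsf B^{-1/2}a$, $v=\mathsf B^{1/2}b$ and $\mathsf M=\mathsf B^{1/2}\mathsf A\mathsf B^{1/2}$. Then

$$\dot y=v+O(|y|/\tau),\qquad \dot v=-\mathsf My+O(|v|/\tau).$$

The eigenvalues of $\mathsf M$ are $-p^2$ and $\omega^2$, where $\omega^2\ge\mathsf M_{++}\ge\beta k^2$. Since $\|\dot{\mathsf M}\|\le C/\tau$, its eigenvectors rotate at a rate of at most $r=C/(\tau k^2)$. By (ii), $r=o(p)$ on $[t_0,t_\Lambda]$, and $rt_\Lambda=O(1)$.

Work in this eigenbasis, and start at $t_0$ with $y=(1,0)$ and $v=0$. The quantity

$$b\cdot\mathsf Bb+a\cdot\mathsf Aa=|v|^2-p^2y_1^2+\omega^2y_2^2$$

is initially negative and does not increase. Thus $y_1>0$, $|v|\le py_1$ and $|y_2|\le Cy_1$ at all later times. It follows that

$$\dot y_1=v_1+O(r)y_1,\qquad \dot v_1=p^2y_1+O(rp)y_1 .$$

The second equation keeps $v_1\ge0$. Using $\dot p\ge0$, we find that $X=py_1+v_1$ obeys $\dot X\ge(p-Cr)X$. Since $X\le2py_1$, property (i) gives $y_1(t_\Lambda)\ge e^{\Lambda-o(\Lambda)}$.

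We also have $a\cdot\mathsf Aa<0$, which implies $\epsilon a_-^2>k^2|a|^2\ge k^4|y|^2$. Hence $|a_-(t_\Lambda)|\ge e^{\Lambda-o(\Lambda)}$.

The propagator is symplectic, so its inverse has the same norm. By Eq. (B.1), the solution just constructed has norm at most $e^{o(\Lambda)}$ at $t=-\tau$. The linear map from initial data to $a_-(t_\Lambda)$ therefore has norm at least $e^{\Lambda-o(\Lambda)}$. With the lower bound on the initial covariance, this mode has variance at least $h\,e^{2\Lambda-o(\Lambda)}$.

### B.3. Nonlinear terms

We use the standard bootstrap from linear to nonlinear instability [18], in the norm $\|w\|=\sum_k(1+|k|)|\hat w_k|$. This norm is submultiplicative and controls $w$ and $\partial_xw$ pointwise. The nonlinear part of Eq. (4) is a polynomial in $w$ and $\bar w$, so its norm is at most $C\|w\|^2$ when $\|w\|\le1$.

Let $\mathcal A(t)=h^{1/2}e^{W_*(t)}$. With probability tending to one, $\|w(-\tau)\|\le\tau^Ch^{1/2}$. Equation (B.1) then gives $\|w_{\rm lin}(t)\|\le\tau^{C'}\mathcal A(t)$ for a fixed $C'$.

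As long as $\|w\|\le2\tau^{C'}\mathcal A$, Duhamel's formula and property (iii) give

$$\|w(t)-w_{\rm lin}(t)\|\le e^{o(\Lambda)}\int_{-\tau}^te^{2[W_*(t)-W_*(t')]}\mathcal A(t')^2dt'\le e^{o(\Lambda)}\mathcal A(t)^2.\tag{B.2}$$

For $t\le t_\Lambda$ we have $\mathcal A(t)\le e^{-(1/\theta-1)\Lambda}$. The right-hand side of Eq. (B.2) is thus much smaller than $\mathcal A(t)$. By continuity, the assumed bound and Eq. (B.2) hold up to $t_\Lambda$.

### B.4. Counting the zeros

Set $t=t_\Lambda$ and fix a small $\eta>0$. Let $f_\eta$ be the part of $2a_-^{\rm lin}/(cs)$ with $\big||k|/k_*-1\big|\le\eta$. By (i), (B.1) and (B.2), there is $c'>0$ such that

$$\|f-f_\eta\|\le\varrho^2\mathcal A,\qquad \varrho=e^{-c'\Lambda}.$$

At each point, $f_\eta$ and $f_\eta'$ are independent centred Gaussians. By Appendices B.1 and B.2, their standard deviations are $\mathcal Ae^{o(\Lambda)}$. With probability tending to one, $|f_\eta'|$ and $|f_\eta''|$ are everywhere at most $\mathcal Ae^{o(\Lambda)}$.

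Suppose that $|f_\eta|+|f_\eta'|\le\varrho\mathcal A$ somewhere. Then this sum is at most $2\varrho\mathcal A$ at some point of a fixed grid with $\varrho^{-1}e^{o(\Lambda)}$ points. At a given point this has probability at most $\varrho^2e^{o(\Lambda)}$, so the total probability tends to zero.

Outside this event, every function on the straight line from $f_\eta$ to $f$ has only simple zeros. The two functions therefore have the same number of zeros.

Finally we apply the Sturm-Hurwitz theorem: a nonzero real trigonometric polynomial with harmonics between $m_1$ and $m_2$ has between $2m_1$ and $2m_2$ zeros. The upper bound follows from its degree. If it had fewer than $2m_1$ sign changes, a trigonometric polynomial of degree below $m_1$ would have the same signs while being orthogonal to it, which is impossible. Hence

$$(1-\eta)Lk_*/\pi\le N_{\rm d}\le(1+\eta)Lk_*/\pi$$

with probability tending to one. Since $\eta$ is arbitrary, Theorem 1 follows. ∎

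## Appendix C. Solution of the crossover equations

For a contour $\mathcal C$, set

$$Z=\int_{\mathcal C}e^\Phi dp,\qquad R=-Dq\int_{\mathcal C}\frac{e^\Phi}{p^2+q^2}\,dp .$$

We use the principal branch of the arctangent for ${\rm Re}\,p>0$, continued along $\mathcal C$. The second of Eqs. (15) holds identically. The left-hand side of the first equals $-\int_{\mathcal C}\partial_p(e^\Phi)\,dp$, which vanishes if both ends of $\mathcal C$ lie in valleys of $e^{-p^3/3}$. Write $\mu=D^2q/2$, so that $\mathcal P=e^{-2\pi\mu}$.

**Spin mode.** Take $\mathcal C$ from $\infty e^{2\pi i/3}$ to $+\infty$, passing above $iq$. As $T\to-\infty$, the integral is dominated by the saddle at $p\simeq i|T|^{1/2}$, where $\arctan(p/q)\to\pi/2$. Thus $|Z|^2\simeq\pi e^{2\pi\mu}|T|^{-1/2}$ and $R/Z\to0$. A vacuum mode of frequency $|T|^{1/2}$ has $|Z|^2=1/(2|T|^{1/2})$. The squared normalisation factor is therefore $\mathcal P/2\pi$.

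**Phonon.** Take a loop that comes from $+\infty$, encircles $iq$ and returns. Dividing by the constant monodromy factor turns $Z$ into $\int_{iq}^{+\infty}e^\Phi dp$. As $T\to-\infty$, only small $x=p-iq$ contributes. There, up to a constant phase,

$$e^\Phi\simeq e^{\pi\mu/2}\,e^{iqT}\,x^{-i\mu}\,e^{-|T|x}.$$

Hence $Z=O(1/|T|)$, while Hankel's formula for the gamma function gives

$$|R|^2\to\frac{D^2}{4}\,e^{\pi\mu}\,|\Gamma(-i\mu)|^2=\frac{\pi}{q\,(1-\mathcal P)}.$$

Here we used $|\Gamma(i\mu)|^2=\pi/(\mu\sinh\pi\mu)$. A vacuum phonon has $|R|^2=1/2q$, so the squared normalisation factor is $(1-\mathcal P)/2\pi$.

The two solutions have the same sign of frequency and form a complete set of incoming modes. Adding their values of $|Z|^2$ gives Eq. (16). Since $[a_-(x),b_-(x')]=\tfrac i2h\,\delta(x-x')$, the spectral density of $a_-$ is $\tfrac12h\tau^{1/3}S$. This gives the normalisation in Eq. (17).
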